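# Exact rates and constants for orthogonal polynomial projection in Dunkl–Sobolev norms on the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_N$ be the orthogonal projector onto polynomials of degree at most $N$ on the unit ball, for a Gegenbauer weight times the Dunkl weight of an arbitrary finite reflection group. We determine the exact order of $\|I-S_N\|_{H^l\to H^r}$ for all real $0\le r\le l$. For $0<r<1$ this lowers the Canuto–Quarteroni exponent, already for Legendre series. For integers $1\le r\le l$ we find the exact asymptotic constant, and we show that each fixed function gains a further factor $N^{-1/2}$ in mean square over $N$. Smoothed partial sums attain the optimal rate $N^{r-l}$ in all these norms at once.

## 1. Results

### Setting

Let $\mathcal R\subset\mathbb R^d$, $d\ge1$, be a reduced root system with positive part $\mathcal R_+$ and reflections $\sigma_v$. Let $\kappa:\mathcal R\to\mathbb R$ be invariant under the reflection group. We assume only that
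$$\omega(x)=\prod_{v\in\mathcal R_+}|v\cdot x|^{2\kappa_v}$$
is locally integrable, so negative multiplicities are allowed. Fix $\alpha>-1$. Let $\|\cdot\|$ be the norm of $L^2=L^2(B^d,(1-|x|^2)^\alpha\omega\,dx)$, where $B^d$ is the unit ball. Let $S_N$ be the orthogonal projector onto the space $\Pi_N$ of polynomials of degree at most $N$, and put $R_N=I-S_N$.

The Dunkl operators are
$$T_iu(x)=\partial_iu(x)+\sum_{v\in\mathcal R_+}\kappa_vv_i\,\frac{u(x)-u(\sigma_vx)}{v\cdot x}.$$
For a word $I=(i_1,\dots,i_t)$ write $|I|=t$ and $T_I=T_{i_1}\cdots T_{i_t}$. For an integer $q\ge0$, let $H^q$ be the completion of the polynomials in the norm
$$\|u\|_q^2=\sum_{|I|\le q}\|T_Iu\|^2 .$$
For $0<\theta<1$, let $H^{q+\theta}=[H^q,H^{q+1}]_\theta$ be the Hilbert interpolation space [LM, Ch. 1]. We write $\|\cdot\|_{l\to r}$ for the operator norm from $H^l$ to $H^r$.

For the group $\mathbb Z_2^d$ with $2\kappa_{e_i}=\gamma_i>-1$, the integer-order spaces are those of Benavides and Figueroa [BF]. For $\kappa=0$ they are the usual weighted Sobolev spaces.

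### Previous results

The main theorem of [BF] states that, for $\mathbb Z_2^d$ and integers $1\le r\le l$,
$$\|R_N\|_{l\to r}\le CN^{2r-1/2-l}.\tag{1}$$
For $\kappa=0$ this is due to Canuto and Quarteroni [CQ] (Legendre and Chebyshev weights), Guo [G] (the interval), and Figueroa [F1, F2] (the disk and the ball). For $\kappa=0$ it also holds for real $r\ge1$. For $0<r<1$, the best bound I know is that of [CQ, F1, F2], again for $\kappa=0$:
$$\|R_N\|_{l\to r}\le CN^{3r/2-l}.\tag{2}$$

Sharpness of (1) was proved for $r=l=1$ in [BF], for $r=1$ on the disk in [F1], and for $r=l$ on the interval by Xu [X]. Sharpness for all integer pairs on the disk was conjectured in [F1].

For $\kappa=0$, other approximants with the better rate $N^{r-l}$ are known on the interval [X], on the unweighted ball (Li and Xu [LX]), and on the weighted ball for $r\in\{0,1\}$ [F3]. Both best approximation for $\kappa\ne0$ and the extension of (1) to other reflection groups are left open in [BF].

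### New results

The following theorems hold for every $d,\mathcal R,\kappa,\alpha$ as above. Constants in $\lesssim$ and $\asymp$ do not depend on the degree or on the function.

**Theorem A (exact order).** For real $0\le r\le l$ and $N\ge2$,
$$\|R_N\|_{l\to r}\asymp\begin{cases}N^{r-l},&r<\frac12,\\ \log N,&r=l=\frac12,\\ N^{1/2-l}\sqrt{\log N},&r=\frac12<l,\\ N^{2r-1/2-l},&r>\frac12.\end{cases}$$

This improves the exponent in (2) by $\frac12\min(r,1-r)$, up to the necessary logarithm at $r=\frac12$. In particular, the $S_N$ are uniformly bounded on $H^r$ exactly when $r<\frac12$. The theorem also proves the conjecture of [F1].

Thus the exponent in (1) cannot be lowered uniformly in $u$. The next theorem identifies the constant. We write $(a)_k=a(a+1)\cdots(a+k-1)$.

**Theorem B (exact constant).** For integers $1\le r\le l$,
$$\lim_{N\to\infty}\frac{\|R_N\|_{l\to r}}{N^{2r-1/2-l}}=K:=2^{1-r-l}\left[\frac{\binom{2r-2}{r-1}\binom{2l-2}{l-1}}{(\alpha+1)_{2r-1}}\right]^{1/2}.$$
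The limit does not depend on the dimension, the group or the multiplicities.

For a fixed function, (1) can be improved at most degrees.

**Theorem C (gain of half a power).** For integers $1\le r\le l$, $M\ge1$ and $u\in H^l$,
$$\Big(\frac1M\sum_{N=M}^{2M-1}\|R_Nu\|_r^2\Big)^{1/2}\lesssim M^{2r-1-l}\inf_{p\in\Pi_M}\|u-p\|_l .$$
The exponent is optimal. For each $u\in H^l$, we have $\|R_Nu\|_r=o(N^{2r-1-l})$ along a set of $N$ of density one.

Finally, fix $\eta\in C^\infty(\mathbb R)$ with $\eta=1$ on $(-\infty,\frac12]$ and $\eta=0$ on $[1,\infty)$. Put $V_N=\sum_{n\ge0}\eta(n/N)(S_n-S_{n-1})$, where $S_{-1}=0$.

**Theorem D (optimal approximation).** For real $0\le r\le l$ and $N\ge1$,
$$\|I-V_N\|_{l\to r}\asymp\sup_{\|u\|_l\le1}\ \inf_{p\in\Pi_N}\|u-p\|_r\asymp N^{r-l}.$$

The proofs rest on an asymptotically exact description of the $H^q$ norm by iterated tail sums of expansion coefficients (Proposition 2). This generalizes the Legendre differentiation formula used in [CQ]. Lowering the Jacobi parameter to obtain Sobolev orthogonality is an idea used in [LX, X, F3]. Smooth cutoffs are standard; see [DaX]. The multiplicative form of Lemma 4 is modelled on the trace estimate of Melenk and Wurzer [MW].

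Throughout, fix an integer $L\ge\max(l,1)$. It suffices to treat large $N$ and $M$. By density, it suffices to prove upper bounds for polynomials $u$.

## 2. A sequence model for the norms

### Dunkl harmonics

Put $\nu=d/2+\sum_{v\in\mathcal R_+}\kappa_v$ and $\lambda=\alpha+\nu$. Integrability of $\omega$ at the origin gives $\nu>0$. Let $\Delta=\sum_iT_i^2$, let $\mathcal P_m$ be the homogeneous polynomials of degree $m$, and let $\mathcal H_m=\mathcal P_m\cap\ker\Delta$.

We use the following standard facts [DX, Chs. 6–7]. They are polynomial identities in $\kappa$, so they hold for every $\kappa$. The $T_i$ commute, and they obey the Leibniz rule when one factor is radial. The operator $\Delta$ commutes with the reflections, and
$$\Delta(x_ip)=x_i\Delta p+2T_ip,\qquad \Delta(|x|^{2j}Y)=4j(j+m+\nu-1)|x|^{2j-2}Y\quad(Y\in\mathcal H_m).\tag{3}$$
Since $\nu>0$, induction on $n$ gives $\mathcal P_n=\bigoplus_j|x|^{2j}\mathcal H_{n-2j}$.

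Let $\langle\cdot,\cdot\rangle_S$ be the inner product on the unit sphere with weight $\omega$. The spaces $\mathcal H_m$ are mutually orthogonal for it. Indeed, for $\kappa\ge0$ the operator $x\cdot\nabla-\Delta$ is symmetric on polynomials in $L^2(\mathbb R^d,e^{-|x|^2/2}\omega\,dx)$ [R]. For general $\kappa$, replace $\kappa$ by $\kappa+z$. Both sides of the symmetry identity are holomorphic for $\operatorname{Re}z>0$, continuous for $\operatorname{Re}z\ge0$, and equal for large real $z$. They are therefore equal at $z=0$. The operator acts on $\mathcal H_m$ as multiplication by $m$, and polar coordinates give the claim.

For $Y\in\mathcal H_m$ define
$$x_i^-Y=\frac{T_iY}{2(m+\nu-1)}\quad(x_i^-Y=0\text{ if }m=0),\qquad x_i^+Y=x_iY-|x|^2x_i^-Y .$$
By (3), $x_i^\pm Y\in\mathcal H_{m\pm1}$. Write $\|x^\pm Y\|_S^2=\sum_i\|x_i^\pm Y\|_S^2$. Since $\sum x_i^2=1$ on the sphere,
$$\|x^+Y\|_S^2+\|x^-Y\|_S^2=\|Y\|_S^2.\tag{4}$$
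Moreover, $\sum_ix_iT_iY=mY+\sum_{v\in\mathcal R_+}\kappa_v(Y-Y\circ\sigma_v)$ lies in $\mathcal H_m$. Hence, for $Z\in\mathcal H_{m-2}$,
$$\sum_i\langle x_i^-Y,x_i^+Z\rangle_S=\sum_i\langle x_i^-Y,x_iZ\rangle_S=0.\tag{5}$$
The same formula gives, for large $m$,
$$\|x^-Y\|_S^2=\sum_i\langle x_i^-Y,x_iY\rangle_S\ge\frac{m-2\sum_{v\in\mathcal R_+}|\kappa_v|}{2(m+\nu-1)}\|Y\|_S^2\ge\tfrac14\|Y\|_S^2.\tag{6}$$

### Shifted bases

For $Y\in\mathcal H_m$ and $j\ge0$, write
$$n=n_j=m+2j,\qquad s=s_j=n+\lambda,\qquad k=j+m+\nu-1,\qquad p_{Y,j}=\frac{|x|^{2j}Y}{j!\,\Gamma(k+1)}.$$
With $p_{Y,-1}=0$, formula (3) and the Leibniz rule give
$$\Delta p_{Y,j}=4p_{Y,j-1},\qquad T_ip_{Y,j}=2p_{x_i^-Y,\,j}+2p_{x_i^+Y,\,j-1}.\tag{7}$$

Fix a large integer $n_0$, depending only on $L$ and the weight. The next definitions are used only in degrees $n\ge n_0-L-2$, where all Gamma functions that occur have positive arguments. For $p\in\mathcal P_n$, $\mu>n/2$ and $0\le q\le L$, put
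$$E_\mu p=\sum_{0\le i\le n/2}\frac{(-1)^i\Gamma(\mu-i)}{4^i\,i!}\Delta^ip,\qquad \phi^{(q)}_{Y,j}=E_{s-q}\,p_{Y,j},\qquad \phi_{Y,j}=\phi_{Y,j}^{(0)}.$$
Comparing coefficients of $\Delta^ip$ shows that $\mu E_\mu p=E_{\mu+1}p-\frac14E_{\mu-1}\Delta p$. Therefore
$$(s_j-q)\,\phi^{(q)}_{Y,j}=\phi^{(q-1)}_{Y,j}-\phi^{(q-1)}_{Y,j-1},\tag{8}$$
where the last term is absent if $j=0$.

The explicit formula for Jacobi polynomials [Sz, Ch. IV] reads
$$\phi_{Y,j}=\frac{\Gamma(k+\alpha+1)}{\Gamma(k+1)}P_j^{(\alpha,\,m+\nu-1)}(2|x|^2-1)\,Y .$$
Let $Y$ run through orthonormal bases of the $\mathcal H_m$. By polar coordinates and Jacobi orthogonality, the $\phi_{Y,j}$ are mutually orthogonal, $\phi_{Y,j}\perp\Pi_{n-1}$, and
$$\|\phi_{Y,j}\|^2=w(n,j):=\frac1{2s}\,\frac{\Gamma(j+\alpha+1)}{\Gamma(j+1)}\,\frac{\Gamma(k+\alpha+1)}{\Gamma(k+1)}\asymp(j+1)^\alpha n^{\alpha-1}.\tag{9}$$
The comparison is uniform because $k\asymp n$.

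For $p=\sum_jp_{Y_j,j}\in\mathcal P_n$ with $Y_j\in\mathcal H_{n-2j}$, and a positive sequence $\rho$, put
$$[p]_\rho^2=\sum_j\rho_j\,w(n,j)\|Y_j\|_S^2 .$$
In particular $[p]_1=\|E_{n+\lambda}p\|$.

**Lemma 1.** There is $C$ such that, with $\rho_j=1+C/(j+1)$,
$$4^q[p]_{1/\rho}^2\le\sum_{|I|=q}[T_Ip]_1^2\le4^q[p]_\rho^2\qquad(0\le q\le L,\ n\ge n_0,\ p\in\mathcal P_n).$$

*Proof.* By (7), the $j$-th harmonic component of $T_ip$ is $2(x_i^-Y_j+x_i^+Y_{j+1})$. The cross terms cancel after summing over $i$, by (5). So (9) gives, for any positive sequence $\rho$,
$$\sum_i[T_ip]_\rho^2=\frac{4s}{s-1}\sum_jw(n,j)\Big(\rho_j\frac{k}{k+\alpha}\|x^-Y_j\|_S^2+\rho_{j-1}\frac{j}{j+\alpha}\|x^+Y_j\|_S^2\Big).$$
The second term is omitted when $j=0$.

Suppose $\rho_j=(1+C/(j+1))^{\pm1}$. For $j\ge1$, both coefficients in the bracket and the factor $s/(s-1)$ are $1+O(1/(j+1))$ and bounded away from zero. For $j=0$, the bracket is $\asymp\|Y_0\|_S^2$ by (4) and (6). Using (4), the right side therefore lies between $4[p]^2_{1/\rho'}$ and $4[p]^2_{\rho'}$, where $\rho'_j=1+C'/(j+1)$. Iterate $q$ times. ∎

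### Coefficient arrays

From now on $Y$ runs through the fixed orthonormal bases, and $Y_*$ denotes the constant basis element. An *array* is a family $c=(c_{Y,j})$ indexed by the pairs with $n\ge n_0$. **All sums over indices are restricted to $n\ge n_0$.** We usually omit $Y$, write $w_j=w(n_j,j)$, and put $\|c\|_w^2=\sum_{Y,j}w_j|c_j|^2$.

By (9) and $\alpha>-1$, uniformly in $Y$,
$$w_i\asymp w_j\ \text{ and }\ n_i\asymp n_j\quad\text{if } i+1\asymp j+1,\qquad\quad \sum_{i\le j}n_i^2w_i\lesssim(j+1)n_j^2w_j.\tag{10}$$

For each $0\le q\le L$, a polynomial $u$ has a unique expansion
$$u=\pi^{(q)}+\sum_{Y,j}a^{(q)}_{Y,j}\,\phi^{(q)}_{Y,j},\qquad \pi^{(q)}\in\Pi_{n_0-1}.$$
We call $a^{(q)}$ the *level-$q$ array* of $u$. Note that $\pi^{(0)}=S_{n_0-1}u$. For $q\ge1$ put $b_j^{(q)}=a_j^{(q)}/(s_j-q)$. By (8),
$$a_j^{(q-1)}=b_j^{(q)}-b_{j+1}^{(q)},\qquad a^{(q)}=D_qa^{(q-1)},\quad\text{where }(D_qc)_j=(s_j-q)\sum_{i\ge j}c_i.\tag{11}$$
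Thus $S_{n_0-1}u$ and the finitely supported array $a^{(q)}$ determine $u$, and they can be prescribed freely. Iterating (11) gives, for integers $0\le q\le l\le L$,
$$a_j^{(q)}=n_j^{q-l}\sum_{i=0}^{l-q}\Big((-1)^i\binom{l-q}{i}+O(n_j^{-1})\Big)a^{(l)}_{j+i}.\tag{12}$$
With (10), this gives for every $M\ge0$
$$\sum_{n>M}w_j|a_j^{(q)}|^2\lesssim\sum_{n>M}n^{2q-2l}w_j|a_j^{(l)}|^2.\tag{13}$$

**Proposition 2.** There is $C$ such that, with $\rho_j=1+C/(j+1)$, every polynomial $u$ satisfies, for integers $0\le q\le L$,
$$4^q\sum_{Y,j}\rho_j^{-1}w_j|a_j^{(q)}|^2\le\|u\|_q^2\le C\|S_{n_0-1}u\|^2+4^q\sum_{Y,j}\rho_jw_j|a_j^{(q)}|^2 .$$
In particular, $\|u\|_q\asymp\|S_{n_0-1}u\|+\|a^{(q)}\|_w$.

*Proof.* For $t\le q$, write $u=\pi^{(t)}+\sum_{n\ge n_0}E_{n+\lambda-t}\,p_n$, where $p_n=\sum_{m+2j=n}a^{(t)}_{Y,j}p_{Y,j}$. If $|I|=t$, then
$$T_IE_{n+\lambda-t}\,p_n=E_{(n-t)+\lambda}\,T_Ip_n .$$
This polynomial lies in $\Pi_{n-t}$ and is orthogonal to $\Pi_{n-t-1}$. Consequently,
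$$\sum_{|I|=t}\|T_Iu\|^2=\sum_{|I|=t}\|T_I\pi^{(t)}\|^2+\sum_{n\ge n_0}\sum_{|I|=t}[T_Ip_n]_1^2 .$$
Lemma 1 with $t=q$ gives the lower bound and the main term of the upper bound.

Put $Q=\sum n^{-2}w_j|a_j^{(q)}|^2$. For $t<q$, the last double sum is $O(Q)$ by Lemma 1 and (13). By (8), $\pi^{(t)}-\pi^{(t-1)}$ is a linear function of the finitely many entries of $a^{(t)}$ with $n\le n_0+1$. Hence $\|\pi^{(t)}\|_t^2\lesssim\|S_{n_0-1}u\|^2+Q$ for all $t\le q$. Since $n^{-2}\lesssim1/(j+1)$, the terms $O(Q)$ are absorbed by enlarging $C$. ∎

The map $a^{(q)}\mapsto a^{(q-1)}$ is injective on $\ell^2(w)$. Indeed, an element of its kernel has the form $c_Y(s_j-q)$, while $\sum_jn_j^2w_j=\infty$ for each $Y$. So the completions embed densely, $H^q\subset H^{q-1}\subset L^2$, and the interpolation spaces are well defined.

We record two further consequences. By (10), the image under $D_q$ of the unit array at $(Y,i)$ has squared norm $\lesssim n_i^3w_i$. Applying Cauchy–Schwarz in $i$ for each $Y$ gives the Markov inequalities
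$$\|D_qc\|_w\lesssim N^2\|c\|_w\ \text{ if $c$ is supported in } n\le 2N,\qquad \|p\|_q\lesssim N^2\|p\|_{q-1}\ \text{ for }p\in\Pi_N.\tag{14}$$

Next, for large $j$ put $\psi_j=j^L\phi^{(L)}_{Y_*,j}$. By (8), (12), Proposition 2 and the interpolation inequality,
$$\psi_j=\sum_{i=j-L}^{j}c_i\,\phi_{Y_*,i}\ \text{ with }c_j\asymp1,\qquad \|\psi_j\|_t\lesssim j^t\|\phi_{Y_*,j}\|\ \text{ for real }0\le t\le L.\tag{15}$$

## 3. Proof of Theorem D

**Lemma 3.** Let $q_0\in\{0,1\}$. Suppose linear operators $U_N$ satisfy $\|U_N\|_{l\to r}\lesssim N^{ar+bl+c}$ for all integers $q_0\le r\le l\le L$. Then the same holds for all real $r,l$ in that range.

*Proof.* Interpolation along the diagonal gives the case $r=l$. Interpolation in the domain gives the case of integer $r$ and real $l\ge r$. For the remaining cases, use the logarithmic convexity of $t\mapsto\|U_Nu\|_t$ between $t=\lfloor r\rfloor$ and $t=\min(\lfloor r\rfloor+1,l)$. ∎

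**Boundedness of $V_N$.** Let $q\le L$ be an integer. For large $N$ we have $S_{n_0-1}V_N=S_{n_0-1}$. The level-$q$ array of $V_Nu$ is $D_q\cdots D_1(fa^{(0)})$, where $f(n)=\eta(n/N)$.

For any function $f$ of the degree, summation by parts in (11) gives
$$D_p(fa^{(t)})=f^\sharp a^{(t+1)}+D_p(f^\flat a^{(t+1)}),$$
where
$$f^\sharp(n)=\frac{n+\lambda-p}{n+\lambda-t-1}\,f(n-2),\qquad f^\flat(n)=\frac{f(n)-f(n-2)}{n+\lambda-t-1}.$$
Apply this repeatedly to the innermost operator $D_p$. After $t\le q$ steps there are $2^t$ terms of the form
$$D_q\cdots D_{t-i+1}(fa^{(t)}),$$
where $i$ counts the uses of $\flat$. By induction on $t$:

- If $i=0$, then $f(n)=\eta((n-2t)/N)$, because $p=t+1$ at each such step.
- If $i\ge1$, then $f$ is smooth and supported in $[N/2,N+2t]$, and its derivative of any fixed order $g\ge0$ is $O(N^{-2i-g})$.

At $t=q$, each term has exactly $i$ operators $D_p$ and a multiplier of size $O(N^{-2i})$. By (14), its norm is $\lesssim\|a^{(q)}\|_w$. Proposition 2 now gives $\|V_N\|_{q\to q}\lesssim1$.

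**Upper bound.** Let $r\le l$ be integers. Let $v$ be the polynomial with $S_{n_0-1}v=0$ whose level-$l$ array is $a^{(l)}\mathbf 1_{n>N/2}$. Then $u-v$ has degree at most $N/2$, so $(I-V_N)u=(I-V_N)v$. By Proposition 2 and (13),
$$\|(I-V_N)u\|_r\lesssim\|v\|_r\lesssim N^{r-l}\|u\|_l .$$
Lemma 3 extends this to real orders. Since $V_Nu\in\Pi_N$, it also bounds the best approximation error.

**Lower bound.** Take $u=\psi_{N+L+1}$. By (15), $V_{2N}u=0$ and $\|u\|_l\lesssim N^l\|u\|$. For $p\in\Pi_N$ we have $u=(I-V_{2N})(u-p)$, and hence $\|u\|\lesssim N^{-r}\|u-p\|_r$. Therefore $\|u-p\|_r\gtrsim N^{r-l}\|u\|_l$. ∎

## 4. Proofs of Theorems B and C

In this section $1\le r\le l$ are integers.

### An exact formula for the error

Let $e^{(q)}$ be the level-$q$ array of $R_Nu$. By (11), $e^{(q)}_j=a_j^{(q)}$ whenever $n>N$.

For $Y$ of degree $m\le N$, put $J=J_Y=\lfloor(N-m)/2\rfloor$, so that $n_J\in\{N-1,N\}$. For $j\le J$ we have $e_j^{(0)}=0$ and
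$$e_j^{(q)}=(s_j-q)\Big(b^{(q)}_{J+1}+\sum_{i=j}^Je_i^{(q-1)}\Big).$$
The solution of this recursion is
$$e_j^{(r)}=(s_j-r)\sum_{q=1}^rg_{r,q}(j)\,b_{J+1}^{(q)},\qquad g_{r,q}(j)=\frac{(J-j+1)_{r-q}\,(J+j+m+\lambda-r+1)_{r-q}}{(r-q)!}.\tag{16}$$
Indeed, $g_{r,r}=1$. For $q<r$ we have $g_{r,q}(J+1)=0$ and
$$g_{r,q}(j)-g_{r,q}(j+1)=(s_j-r+1)\,g_{r-1,q}(j).$$

Put $\varepsilon_Y=\sum_{i=1}^lw_{J+i}|a^{(l)}_{J+i}|^2$. By (12), $w_J|b^{(q)}_{J+1}|^2\lesssim N^{2q-2l-2}\varepsilon_Y$. Also $0\le g_{r,q}(j)\lesssim((J+1)N)^{r-q}$. Hence (10) gives
$$|b^{(q)}_{J+1}|^2\sum_{j\le J}w_j(s_j-r)^2g_{r,q}(j)^2\lesssim(J+1)^{2r-2q+1}N^{2r-2l}\varepsilon_Y.\tag{17}$$
Summing over $Y$, and using Proposition 2 and (13), we obtain
$$\|R_Nu\|_r^2\lesssim N^{2r-2l}\sum_{n>N}w_j|a_j^{(l)}|^2+N^{4r-2l-1}\sum_{N<n\le N+2l}w_j|a_j^{(l)}|^2.\tag{18}$$
This proves (1) for every reflection group. It also shows that the loss comes from only $2l$ degrees.

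### Proof of Theorem B

Fix $0<\delta<\frac14$. Define the *main part* of $e^{(r)}$ to be the term $q=1$ in (16), restricted to those $Y$ with $J_Y\ge\delta N$. By (13) and (17), the rest of $e^{(r)}$ has squared $w$-norm
$$\lesssim(\delta+N^{-1})\,N^{4r-2l-1}\|u\|_l^2,\tag{19}$$
with a constant independent of $\delta$. The summand $\delta$ arises only from the $Y$ with $J_Y<\delta N$.

Suppose now that $J\ge\delta N$. Put
$$z_j=j(j+m),\qquad y=z_J\le N^2/4,\qquad c_r=\binom{2r-2}{r-1}\Big/(\alpha+1)_{2r-1}.$$
We claim that, uniformly in such $Y$ as $N\to\infty$,
$$\sum_{j\le J}\rho_j^{\pm1}w_j(s_j-r)^2g_{r,1}(j)^2=(1+o(1))\int_0^y\frac{z^\alpha(y-z)^{2r-2}}{2\,((r-1)!)^2}\,dz=(1+o(1))\,\frac{c_r}2\,y^{\alpha+2r-1}.\tag{20}$$

The integral is a Beta integral, and it has order $N^{2\alpha+4r-2}$ for fixed $\delta$. Let $0<\tau<\delta$. By (9), the indices $j\le\tau N$ contribute $O(\tau^{\alpha+1}N^{2\alpha+4r-2})$ to the sum. The same bound holds for the corresponding part of the integral. For $\tau N<j\le J$, formulas (9) and (16) give, uniformly,
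$$\rho_j^{\pm1}w_j(s_j-r)^2=(1+o(1))\tfrac12(2j+m)z_j^\alpha,\qquad g_{r,1}(j)=\frac{(y-z_j)^{r-1}}{(r-1)!}+O(N^{2r-3}).$$
After scaling $j$ and $m$ by $N$, these terms form Riemann sums of a bounded equicontinuous family of functions. Substituting $dz=(2j+m)\,dj$ and letting $\tau\to0$ proves (20).

By (9), $w_{J+i}=(1+o(1))\,y^\alpha/(2N)$ for $1\le i\le l$. Apply Cauchy–Schwarz to (12), using $\sum_i\binom{l-1}i^2=\binom{2l-2}{l-1}$. This gives
$$|b_{J+1}^{(1)}|^2\le(1+o(1))\binom{2l-2}{l-1}\,2N^{1-2l}\,y^{-\alpha}\,\varepsilon_Y.\tag{21}$$
The lower bound in Proposition 2 gives
$$\sum_{J_Y\ge\delta N}\varepsilon_Y\le(1+o(1))\,4^{-l}\|u\|_l^2.\tag{22}$$
Combine (20)–(22) with $y\le N^2/4$. The squared norm of the main part, with weights $4^r\rho_jw_j$, is at most
$$(1+o(1))\,4^{r-l}c_r\binom{2l-2}{l-1}N^{1-2l}\Big(\frac{N^2}4\Big)^{2r-1}\|u\|_l^2=(1+o(1))K^2N^{4r-2l-1}\|u\|_l^2 .$$
By Proposition 2, (19) and the triangle inequality, the upper limit in Theorem B is at most $K+C\sqrt\delta$. Let $\delta\to0$.

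For the lower limit, take $J=\lfloor N/2\rfloor$ and
$$u=\sum_{i=0}^{l-1}(-1)^i\binom{l-1}i\,\phi^{(l)}_{Y_*,\,J+1+i}.$$
Here $S_{n_0-1}u=0$ and $y=(1+o(1))N^2/4$. Inequality (21) is an asymptotic equality by (12), and so is (22) by Proposition 2. Only $Y_*$ occurs, so (19) holds without the summand $\delta$. The lower bound of Proposition 2, together with (20) for $\rho_j^{-1}$, now gives
$$\|R_Nu\|_r\ge(K-o(1))N^{2r-1/2-l}\|u\|_l.\qquad∎$$

### Proof of Theorem C

Average (18) over $M\le N<2M$. Each index appears in the second sum for at most $2l$ values of $N$. Since $r\ge1$,
$$\frac1M\sum_{N=M}^{2M-1}\|R_Nu\|_r^2\lesssim\big(M^{2r-2l}+M^{4r-2l-2}\big)\|u\|_l^2\lesssim M^{4r-2l-2}\|u\|_l^2 .$$
Replacing $u$ by $u-p$ with $p\in\Pi_M$ leaves the left side unchanged, which proves the estimate. The single term $N=M$ and Theorem B show that the exponent is optimal.

Polynomials are dense in $H^l$, so the dyadic averages of $(N^{l-2r+1}\|R_Nu\|_r)^2$ tend to zero. Chebyshev's inequality on each dyadic block gives convergence to zero along a set of density one. ∎

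## 5. Upper bounds in Theorem A

For $r\ge1$, use (18) and Lemma 3. For $r=0$, Theorem D gives $\|R_Nu\|\le\|u-V_Nu\|\lesssim N^{-l}\|u\|_l$. It remains to treat $0<r<1$.

Let $A\ge1$ be the self-adjoint operator on $L^2$ with domain $H^1$ and $\|Au\|=\|u\|_1$. Then $\|u\|_r=\|A^ru\|$ for $0\le r\le1$. For $X\in\{1,2,4,\dots\}$, let $\Psi_X$ be the spectral projector of $A$ for $[X,2X)$. Thus
$$\|\Psi_Xv\|\le\min\big(\|v\|,\,X^{-1}\|v\|_1\big).$$

Call $b=b^{(1)}$ the *tail array* of a polynomial. Polynomials $v\perp\Pi_{n_0-1}$ correspond bijectively to finitely supported tail arrays. For such $v$, (11) and Proposition 2 give
$$\|v\|^2=\sum_{Y,j}w_j|b_j-b_{j+1}|^2,\qquad \|v\|_1^2\asymp\sum_{Y,j}n_j^2w_j|b_j|^2.\tag{23}$$
If $u$ has tail array $b$, then $R_Nu$ has tail array $b_{\max(j,J+1)}$ for $m\le N$, and $b_j$ for $m>N$.

**Lemma 4.** For dyadic $X\ge N$ and $u\in H^1$,
$$\|\Psi_XR_Nu\|\lesssim X^{-1}\|u\|_1+\min\big(X^{-1/2},\,N/X\big)\,\|R_Nu\|^{1/2}\|u\|_1^{1/2}.$$

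*Proof.* We may assume that $u$ is a polynomial. For each $Y$ with $m\le N$, let $\mathcal I=\{J+1,\dots,2J+1\}$. Let $c_Y$ be an entry $b_j$, $j\in\mathcal I$, of least absolute value, and put $\delta_Y=b_{J+1}-c_Y$.

Write $R_Nu=v+z$, where $z\perp\Pi_{n_0-1}$ has tail array $\delta_Y\mathbf 1_{j\le J}$ for $m\le N$ and zero otherwise. The tail array of $v$ is $c_Y$ for $j\le J$ and $b_j$ elsewhere. By (10),
$$\sum_{j\le J}n_j^2w_jc_Y^2\lesssim(J+1)N^2w_Jc_Y^2\lesssim\sum_{j\in\mathcal I}n_j^2w_jb_j^2 .$$
Hence $\|v\|_1\lesssim\|u\|_1$, which accounts for the first term in the lemma.

Telescope $(b_j-c_Y)^2$ from $j=J+1$ to the index at which $c_Y$ was chosen. Since $|b_j-c_Y|\le2|b_j|$ on $\mathcal I$,
$$\delta_Y^2\le4\Big(\sum_{j\in\mathcal I}|b_j-b_{j+1}|^2\Big)^{1/2}\Big(\sum_{j\in\mathcal I}b_j^2\Big)^{1/2}.$$
On $\mathcal I$ we have $w_j\asymp w_J$ and $N<n_j\lesssim N$. Cauchy–Schwarz in $Y$ therefore gives
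$$\Theta:=\sum_YNw_J\delta_Y^2\lesssim\|R_Nu\|\,\|u\|_1 .$$
It remains to show that $\|\Psi_Xz\|^2\lesssim\min(X^{-1},N^2X^{-2})\,\Theta$. By (10) and (23), $\|z\|_1^2\lesssim N^2\Theta$, which gives the second of these two bounds.

For the first, put $h=\lceil X/N\rceil\asymp X/N$. Let $z_0\perp\Pi_{n_0-1}$ have tail array
$$\delta_Y\min\big\{1,\ (1-(j-J)/h)_+\big\}$$
for those $Y$ with $J+1\ge h$, and zero for the others. By (10) and (23),
$$\|z_0\|^2\lesssim h^{-1}\sum_Yw_J\delta_Y^2,\qquad \|z-z_0\|_1^2\lesssim hN^2\sum_Yw_J\delta_Y^2 .$$
For the $Y$ with $J+1<h$, the second estimate uses the sum bound in (10). It follows that
$$\|\Psi_Xz\|^2\lesssim\|z_0\|^2+X^{-2}\|z-z_0\|_1^2\lesssim\Theta/X.\qquad∎$$

Let $0<r\le l<1$. Up to a constant, $\|R_N\|_{l\to r}$ is at most the $\ell^2$ operator norm of the matrix $X^rZ^{-l}\|\Psi_XR_N\Psi_Z\|$, indexed by dyadic $X,Z$.

A unit vector $u$ in the range of $\Psi_Z$ satisfies $\|u\|_1\le2Z$ and $\|R_Nu\|\lesssim\min(1,Z/N)$. Use the latter bound when $X<\max(N,Z)$, and Lemma 4 otherwise. With $\bar X=\max(X,N)$, we obtain
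$$X^rZ^{-l}\|\Psi_XR_N\Psi_Z\|\lesssim X^rZ^{-l}\min(1,Z/\bar X)+\mathbf 1_{X\ge Z}\,\xi_X\zeta_Z,\tag{24}$$
where
$$\xi_X=X^{r-1/2}\min(1,N^2/X)^{1/2},\qquad \zeta_Z=Z^{1/2-l}\min(1,Z/N)^{1/2}.$$

The first term in (24) is at most
$$N^{r-l}\min(1,X/N)^r\,\min\big\{(\bar X/Z)^l,\ (Z/\bar X)^{1-l}\big\}.$$
Its row and column sums are $O(N^{r-l})$, so by the Schur test its norm is $O(N^{r-l})$. This is within the claimed bound in every case. For the second term there are three cases.

- **$r=l<\frac12$.** The entries are at most $\mathbf 1_{X\ge Z}(Z/X)^{1/2-r}$. The Schur test gives norm $O(1)$.
- **$r=l=\frac12$.** The squared Hilbert–Schmidt norm is at most $\sum_X(1+\log_2X)\min(1,N^2/X)\lesssim\log^2N$.
- **$r\ge\frac12$ and $l>\frac12$.** The norm is at most $\|\xi\|_{\ell^2}\|\zeta\|_{\ell^2}$. Here $\|\zeta\|_{\ell^2}\lesssim N^{1/2-l}$. Also $\|\xi\|_{\ell^2}\lesssim\sqrt{\log N}$ if $r=\frac12$, and $\|\xi\|_{\ell^2}\lesssim N^{2r-1}$ if $r>\frac12$.

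Finally, $R_N=R_N(I-V_N)$, so Theorem D gives
$$\|R_N\|_{l\to r}\lesssim N^{l'-l}\|R_N\|_{l'\to r}\qquad(r\le l'\le l).$$
Take $l'=r$ if $r\ne\frac12$, and $l'=\min(l,\frac34)$ if $r=\frac12$. This proves all the upper bounds. ∎

## 6. Lower bounds in Theorem A

In this section $Y=Y_*$, $J=\lfloor N/2\rfloor$ and $\phi=\phi_{Y_*,J+1}$. Thus $\|\phi\|^2\asymp w_J$. By (15), $R_N\psi_{J+1}=c\,\phi$ with $c\asymp1$, and
$$\|R_N\|_{l\to r}\gtrsim N^{-l}\,\|\phi\|_r/\|\phi\|.\tag{25}$$

**The case $r<\frac12$.** The lower bound $N^{r-l}$ follows from Theorem D.

**The case $r>\frac12$.** Put $q=\lceil r\rceil$. All the arrays of $\phi$ are nonnegative by (11). Also $b^{(1)}_{J+1}=1$ and $R_N\phi=\phi$. Hence (16) gives
$$a_j^{(q)}\ge(s_j-q)g_{q,1}(j)\gtrsim N^{2q-1}\qquad(N/8\le j\le N/4).$$
By Proposition 2, $\|\phi\|_q\gtrsim N^{2q-1/2}\|\phi\|$.

By (14) and Theorem D, $V_{2N+4}$ has norm $O(N^2)$ from $H^{q-1}$ to $H^q$, and norm $O(1)$ on $H^q$. It fixes $\phi$, so interpolation gives $\|\phi\|_q\lesssim N^{2(q-r)}\|\phi\|_r$. Thus $\|\phi\|_r\gtrsim N^{2r-1/2}\|\phi\|$, and (25) gives the claim.

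**The case $r=\frac12$.** Let $h$ run over the powers of two with $1\le h\le J/4$. We first show that every polynomial $v$, with tail array $b$ along $Y_*$, satisfies
$$\|v\|_{1/2}^2\gtrsim Nw_J\sum_h\frac1h\sum_{|j-J|\le J/2}|b_j-b_{j+h}|^2.\tag{26}$$

Define the seminorm $F_h$ by
$$F_h(v)^2=w_Jh^{-2}\sum_{|j-J|\le J/2}|b_j-b_{j+h}|^2 .$$
Since $b_j-b_{j+h}=\sum_{i=j}^{j+h-1}a_i^{(0)}$, we have $F_h(v)\lesssim\|v\|$, so $F_h$ extends to $L^2$. Proposition 2 gives $F_h(v)\lesssim(Nh)^{-1}\|v\|_1$. Splitting $v$ at the spectral value $Nh$ of $A$ yields
$$F_h(v)\lesssim\|\min(1,A/(Nh))\,v\| .$$
Now $\sum_hNh\min(1,t/(Nh))^2\lesssim t$ for $t>0$. Hence $\sum_hNh\,F_h(v)^2\lesssim\|A^{1/2}v\|^2$, which is (26).

For $v=\phi$ we have $b_j=\mathbf 1_{j\le J+1}$, so the inner sum in (26) equals $h$. Therefore $\|\phi\|_{1/2}^2\gtrsim N\log N\,\|\phi\|^2$. With (25), this settles the case $l>\frac12$.

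For $l=\frac12$, let $u_h\perp\Pi_{n_0-1}$ be the radial polynomial with tail array $(1-|j-J-1|/h)_+$, and put $u=\sum_hu_h$. By (23),
$$\|u_h\|^2\lesssim w_J/h,\qquad \|u_h\|_1^2\lesssim N^2hw_J .$$
For $h\le h'$ it follows that
$$|\langle A^{1/2}u_h,A^{1/2}u_{h'}\rangle|\le\|u_h\|_1\|u_{h'}\|\lesssim Nw_J(h/h')^{1/2}.$$
Summing over $h$ and $h'$ gives $\|u\|_{1/2}^2\lesssim Nw_J\log N$.

Let $b$ be the tail array of $u$. That of $R_Nu$ is $\tilde b_j=b_{\max(j,J+1)}$. Suppose $h=2^i\ge2$ and $J+1-h/2\le j\le J+1$. Each of the $i$ summands $u_{h'}$ with $h'\le h/2$ contributes $1$ to $\tilde b_j-\tilde b_{j+h}$, and the other contributions are nonnegative. So $\tilde b_j-\tilde b_{j+h}\ge i$, and (26) gives
$$\|R_Nu\|_{1/2}^2\gtrsim Nw_J\sum_{2\le2^i\le J/4}i^2\asymp Nw_J\log^3N .$$
Hence $\|R_N\|_{1/2\to1/2}\gtrsim\log N$. This completes the proof of Theorem A. ∎
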